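\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\di}{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Optimal moment conditions for quantization]{Optimal moment conditions and the sharp Pierce constant for quantization on Riemannian manifolds}
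\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a non-compact Riemannian manifold, Zador's asymptotic formula for the quantization error requires a moment condition. Ayd{\i}n and Iacobelli gave a sufficient one in terms of covering growth. We characterize, on every complete manifold and with no curvature assumption, all radial moment conditions under which the formula holds. The criterion is an integral of the covering numbers of spheres. In any proper geodesic space, and for every number of points, the same integral determines up to universal constants the largest quantization error compatible with a moment bound. On manifolds, we show that the asymptotically best constant in Pierce's lemma is an explicit volume integral precisely when the covering integral has no contribution from infinity.

We deduce the optimal form of the covering growth condition for every growth function. We also show that volume growth alone determines the admissible moment conditions under nonnegative Ricci curvature, on Cartan--Hadamard manifolds, and under geometric group actions. It does not do so in general, even for bounded geometry.
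\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}

Let $\mu$ be a finite Borel measure on a metric space $X$ and let $p\in[1,\infty)$. The cost of replacing $\mu$ by a finite set $S\subseteq X$, and the $N$th \emph{quantization error} of $\mu$, are
\[
V_p(\mu;S):=\int_X d(x,S)^p\di\mu(x),\qquad V_{N,p}(\mu):=\inf_{\#S\le N}V_p(\mu;S).
\]
On a $d$-dimensional manifold, $V_{N,p}(\mu)$ decays like $N^{-p/d}$ provided that $\mu$ has little mass far from a base point $x_0$. This paper determines how little is needed, on any given manifold.

All manifolds are smooth, complete, connected and without boundary. We write $|x|:=d(x,x_0)$, $B(R):=B_R(x_0)$ and $\partial B(R):=\{|x|=R\}$.

\subsection{Historical notes}

The asymptotic theory on $\R^d$ is due to Zador \cite{Zador}, Bucklew and Wise \cite{BW}, and Graf and Luschgy \cite{GL}. It reaches measures of unbounded support through a non-asymptotic estimate of Pierce \cite{Pierce}. Compactly supported measures on manifolds were treated by Gruber \cite{Gruber} and Kloeckner \cite{Kl}. Iacobelli \cite{Iac} obtained the first non-compact result, under a condition on the differential of the exponential map, and showed that no polynomial moment suffices on the hyperbolic plane.

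More recent work covers Carnot groups \cite{DMI}, empirical measures under the measure contraction property \cite{Junne}, and quantization dimensions on metric spaces \cite{Kess}. Minimax quantization under a moment constraint was studied on the line by Bath and VandeLinde \cite{BV}.

\subsection{Asymptotics of quantization on Riemannian manifolds}

Let $M$ be a $d$-dimensional Riemannian manifold. Let $Q\in(0,\infty)$ be the limit of $N^{p/d}V_{N,p}$ for the uniform measure on $[0,1]^d$. \emph{Zador's formula} for a measure $\mu$ on $M$ reads
\begin{equation}\label{eq:zador}
\lim_{N\to\infty}N^{p/d}V_{N,p}(\mu)=Z(\mu):=Q\left(\int_M\rho^{\frac d{d+p}}\di\vol\right)^{\frac{d+p}d},
\end{equation}
where $\rho$ is the density of the absolutely continuous part of $\mu$. We will use the following known case.

\begin{theorem}[{\cite{Kl}, \cite[Thm.~1.4]{Iac}}]\label{thm:compact}
Formula \eqref{eq:zador} holds for every finite Borel measure on $M$ with compact support.
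\end{theorem}

Let $r_N(A)$ be the infimum of the radii $r$ for which $N$ open balls of radius $r$ cover $A$. Given a nondecreasing function $f$, a space has \emph{$O(f)$ covering growth} of dimension $d$ if $k\,r_{k^{d-1}}(\partial B(R))\le f(R)$ for all $k\in\N$ and $R>0$. Our starting point is the main result of \cite{AI}.

\begin{theorem}[{Ayd{\i}n and Iacobelli \cite[Thms.~1.6 and 1.7]{AI}}]\label{thm:AI}
Let $X$ be a complete geodesic space with $O(f)$ covering growth of dimension $d$, and let $\delta>0$. Then
\[
\limsup_{N\to\infty}N^{p/d}V_{N,p}(\mu)\le C\int_X\big(1+|x|^{p+\delta}+f(|x|)^p\big)\di\mu(x),
\]
with $C$ independent of $\mu$. If $X$ is a $d$-dimensional Riemannian manifold and the integral is finite, then \eqref{eq:zador} holds.
\end{theorem}

Ayd{\i}n \cite[Thm.~1.5, Cor.~1.6]{Ayd} later found other sufficient conditions, using random quantizers. On a manifold, his volume growth condition requires the integrability of
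\[
|x|^{p+(1+\delta)p/d}\,V(|x|)^{p/d}\,\vartheta(x)^{-p/d}.
\]
Here $V$ is a nondecreasing bound for the volumes of annuli of fixed width, and $\vartheta(x)$ is a lower bound for the volume density of small balls at $x$. Neither result decides whether a given moment condition is enough on a given manifold.

\subsection{Definitions and main results}

\begin{defin}
A \emph{weight} is a nondecreasing function $w\colon[0,\infty)\to[1,\infty)$ with $w(R)\ge R$. We write $w(x):=w(|x|)$. A weight is \emph{admissible} on $M$ if \eqref{eq:zador} holds, with $Z(\mu)<\infty$, whenever $\int w^p\di\mu<\infty$. The \emph{worst-case error} for $w$ is
\[
\cV_{N,p}(w):=\sup\Big\{V_{N,p}(\mu)\ \Big|\ \int w^p\di\mu\le1\Big\}.
\]
\end{defin}

The lower bounds on $w$ only express that the measures considered have finite mass and finite $p$th moment. Multiplying $w$ by a constant does not change this class of measures. The \emph{Pierce bound} for $w$ is the inequality
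\begin{equation}\label{eq:pierce}
N^{p/d}V_{N,p}(\mu)\le C\int w^p\di\mu\qquad\text{for all $\mu$ and all $N\in\N$}.
\end{equation}

\begin{defin}
Let $\cN(A;r)$ be the least number of open balls of radius $r$ covering $A$. For $\eps>0$ and $L\ge0$, the \emph{covering integral} of $w$ is
\[
I_w(\eps;L):=\int_{\{R>L\,\mid\,\eps w(R)<R\}}\frac{\cN(\partial B(R);\eps w(R))}{\eps w(R)}\di R,\qquad I_w(\eps):=I_w(\eps;0).
\]
Given $d>0$, we set
\[
A(w):=\sup_{\eps>0}\eps^dI_w(\eps),\qquad A_\infty(w):=\lim_{L\to\infty}\limsup_{\eps\to0}\eps^dI_w(\eps;L).
\]
\end{defin}

Note that $I_w(\eps)=0$ for $\eps\ge1$. Our first result replaces the upper bound of Theorem \ref{thm:AI} with a two-sided estimate. It holds for every weight, whatever the resulting rate of decay.

\begin{theorem}\label{thm:twosided}
Let $X$ be a proper geodesic space and $w$ a weight. Set $\eps_N:=\inf\{\eps>0\mid I_w(\eps)<N\}$. Then, for all $N\in\N$ and $p\in[1,\infty)$,
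\[
2^{-8}\eps_N\le\cV_{N,p}(w)^{1/p}\le2\eps_N.
\]
The Pierce bound \eqref{eq:pierce} holds if and only if $A(w)<\infty$. In that case one can take $C=2^pA(w)^{p/d}$.
\end{theorem}

On manifolds, this yields all admissible weights.

\begin{theorem}\label{thm:main}
Let $M$ be a $d$-dimensional Riemannian manifold and $w$ a weight. The following are equivalent:
\begin{enumerate}
\item[(i)] $w$ is admissible;
\item[(ii)] the Pierce bound \eqref{eq:pierce} holds;
\item[(iii)] $A(w)<\infty$;
\item[(iv)] $A_\infty(w)<\infty$.
\end{enumerate}
If they fail, then some purely atomic measure $\mu$ satisfies $\int w^p\di\mu<\infty$ and $\limsup_NN^{p/d}V_{N,p}(\mu)=\infty$.
\end{theorem}

In particular, whether $w$ is admissible does not depend on $p$. We next consider the best constant in \eqref{eq:pierce} for large $N$. This is not a consequence of \eqref{eq:zador}, because the worst measure may change with $N$. Set
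\[
J(w):=\int_Mw^{-d}\di\vol.
\]

\begin{theorem}\label{thm:const}
For every weight on a $d$-dimensional Riemannian manifold, the following inequalities hold in $[0,\infty]$:
\begin{gather}
\liminf_{N\to\infty}N\cV_{N,p}(w)^{d/p}\ge Q^{d/p}J(w),\label{eq:liminf}\\
Q^{d/p}J(w)+2^{-8d}A_\infty(w)\le\limsup_{N\to\infty}N\cV_{N,p}(w)^{d/p}\le Q^{d/p}J(w)+2^dA_\infty(w).\label{eq:limsup}
\end{gather}
Consequently, $A_\infty(w)=0$ if and only if
\begin{equation}\label{eq:sharp}
\lim_{N\to\infty}N^{p/d}\cV_{N,p}(w)=Q\left(\int_Mw^{-d}\di\vol\right)^{p/d}<\infty.
\end{equation}
\end{theorem}

When $0<A_\infty(w)<\infty$, we determine the additional term only up to the constants in \eqref{eq:limsup}, and we do not claim that the limit exists.

Two conditions are necessary for admissibility on every non-compact manifold. The first is $J(w)<\infty$. The second comes from a single geodesic ray, and says that
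\[
\ell(w):=\limsup_{t\to\infty}t^{-d}\sigma_w(t)<\infty,\qquad\text{where}\quad\sigma_w(t):=\int_{\{R>1\,\mid\,w(R)<tR\}}\frac{\mathrm dR}R.
\]
It does not involve the geometry, and it is mild. For $w(R)=(1+R)\log^b(e+R)$ it holds exactly when $b\ge1/d$, and $\ell(w)=0$ when $b>1/d$. The optimal form of Theorem \ref{thm:AI} is then as follows.

\begin{corol}\label{cor:f}
Let $d\ge2$ be an integer and let $X$ be a proper geodesic space with $O(f)$ covering growth of dimension $d$. If
\begin{equation}\label{eq:fcond}
\int_1^\infty\frac{f(R)^{d-1}}{w(R)^d}\di R<\infty\qquad\text{and}\qquad\ell(w)<\infty,
\end{equation}
then \eqref{eq:pierce} holds. If $X$ is a $d$-dimensional manifold, then $w$ is admissible, and \eqref{eq:sharp} holds when $\ell(w)=0$.

Conversely, let $f$ be nondecreasing with $f(R)\ge cR$ on $[0,1]$ for some $c>0$. Then there is a $d$-dimensional manifold with $O(Cf)$ covering growth, for some constant $C$, on which every admissible weight satisfies \eqref{eq:fcond}.
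\end{corol}

The spaces in Theorem \ref{thm:AI} are proper, and that theorem corresponds to $w=\max\{(1+R)^{1+\delta/p},f\}$. For this weight $f^{d-1}w^{-d}\le1/w$ is integrable and $\ell(w)=0$. For $f(R)=R^a$ with $a>1$, the required moment drops from order $ap$ to any order above $p(1+a(d-1))/d$. For $f(R)=e^{\kappa R}$, the moment $e^{p\kappa R}$ is replaced by $R^be^{p\kappa(d-1)R/d}$ with any $b>p/d$.

It is natural to ask whether the two necessary conditions are also sufficient, so that only volume growth matters. This is true in the two main settings of \cite{AI}, and also for nonpositive curvature with no lower curvature bound.

\begin{theorem}\label{thm:volume}
Let $M$ be a non-compact Riemannian manifold of dimension $d\ge2$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Ric\ge0$;
\item[(b)] there is $\vartheta>0$ such that $\vol B_r(x)\ge\vartheta r^d$ for all $x\in M$ and $r>0$;
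\item[(c)] a group acts on $M$ geometrically, that is, isometrically, properly discontinuously and cocompactly.
\end{enumerate}
Then $w$ is admissible if and only if $J(w)<\infty$ and $\ell(w)<\infty$. Moreover, \eqref{eq:sharp} holds if and only if $J(w)<\infty$ and $\ell(w)=0$.
\end{theorem}

Case (b) includes all Cartan--Hadamard manifolds, by G\"unther's volume comparison. In case (c), if the group has polynomial growth of degree $\alpha$, a moment of order $q\ge p$ suffices if and only if
\[
q>p\max\{1,\alpha/d\}.
\]
For comparison, \cite[Prop.~1.8]{AI} leads to $q=p(1+\frac\alpha{d-1})$, and the volume growth condition of \cite{Ayd} requires $q>p(1+\frac\alpha d)$.

In general the answer to the question is negative, even for bounded geometry (Proposition \ref{prop:counter}). Under an arbitrary lower Ricci bound, however, volume accounts for all scales below $1$ (Proposition \ref{prop:ricci}).

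\subsection{Organization}

Section \ref{sec:prel} introduces weighted nets. Theorems \ref{thm:twosided}, \ref{thm:main} and \ref{thm:const} are proved in Section \ref{sec:proof}. In Section \ref{sec:est} we estimate the covering integral, prove Corollary \ref{cor:f} and Theorem \ref{thm:volume}, and give the counterexamples. Two auxiliary lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}

In this section, $X$ is a proper geodesic space and $w$ is a weight. The error $V_{N,p}(\mu)$ is nondecreasing in $\mu$. Taking unions of quantizers gives
\begin{equation}\label{eq:subadd}
V_{N_1+N_2,p}(\mu_1+\mu_2)\le V_{N_1,p}(\mu_1)+V_{N_2,p}(\mu_2).
\end{equation}
Since $|x|\le w(x)$, we have $\cV_{N,p}(w)\le1$. By properness, the set $\{(R,r)\mid\cN(\partial B(R);r)\le n\}$ is open for each $n$, so the integrand of $I_w$ is Borel. For integers $k\ge0$ we use the bounded sets
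\[
\Delta_k:=\{t\ge0\mid2^k\le w(t)<2^{k+1}\},\qquad X_k:=\{x\in X\mid|x|\in\Delta_k\}.
\]
The sets $\Delta_k$ are intervals, possibly empty, and they partition $[0,\infty)$.

\begin{defin}
A set $S\subseteq X$ is an \emph{$\eps$-net} of $A\subseteq X$, for the weight $w$, if every $x\in A$ has some $s\in S$ with $d(x,s)\le\eps w(x)$.
\end{defin}

An $\eps$-net of $X$ with at most $N$ points shows that $\cV_{N,p}(w)\le\eps^p$. The converse direction rests on two elementary packing arguments. Lower bounds from disjoint balls are standard in quantization; see for instance \cite{GL,Kess}.

\begin{lemma}\label{lem:sep}
For every $\eps>0$ there is an $\eps$-net $S$ of $X$, possibly infinite, such that the balls $B_{\eps w(s)/4}(s)$, $s\in S$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Inductively, choose a maximal set $S_k\subseteq X_k$ whose points are at distance greater than $\eps2^k$ from each other and from $S_0\cup\dots\cup S_{k-1}$. Each $S_k$ is finite, since $X_k$ is bounded. Let $S:=\bigcup_kS_k$. By maximality, every $x\in X_k$ is within distance $\eps2^k\le\eps w(x)$ of a point of $S$. If $s\in S_j$ and $s'\in S_k$ are distinct and $j\le k$, then $d(s,s')>\eps2^k>\eps(w(s)+w(s'))/4$.
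\end{proof}

\begin{lemma}\label{lem:pack}
Suppose that the balls $B_{\delta w(s_i)}(s_i)$, $1\le i\le n$, are disjoint. Let $\nu:=\frac1n\sum_iw(s_i)^{-p}\delta_{s_i}$. Then $\int w^p\di\nu=1$. If a finite set $S$ has at most $m$ points in the union of these balls, then
\[
V_p(\nu;S)\ge\delta^p(1-m/n).
\]
\end{lemma}

\begin{proof}
At least $n-m$ of the balls contain no point of $S$. The center of each of them contributes at least $\delta^p/n$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Proof of the two-sided bound}

The main step is to show that the covering integral counts the points of a net. Part (a) below builds on the idea in \cite{Iac,AI} of placing quantizers on concentric spheres. The difference is that the number of points now varies from one sphere to the next. Part (b) shows that this construction cannot be improved by more than constants.

\begin{prop}\label{prop:key}
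Let $X$ be a proper geodesic space, $w$ a weight, $\eps>0$ and $L\ge0$.
\begin{enumerate}
\item[(a)] If $I_w(\eps;L)<\infty$, then $\{|x|\ge2L\}$ has a $2\eps$-net with at most $1+I_w(\eps;L)$ points.
\item[(b)] Every $\eps$-net $S$ of $X$ satisfies $\#\{s\in S\mid|s|\ge L/4\}\ge2I_w(32\eps;L)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $r(t):=\eps w(t)$, $h(t):=\cN(\partial B(t);r(t))$ and $E:=\{t>L\mid r(t)<t\}$. The function
\[
\tau(R):=\int_{E\cap[0,R]}\frac{\mathrm dt}{r(t)}
\]
is Lipschitz. For $\theta\in[0,1)$ let $E_\theta:=\{t\in E\mid\tau(t)\in\theta+\Z\}$. The one-dimensional area formula gives
\[
I_w(\eps;L)=\int_Eh\,\tau'\di t=\int_0^1\sum_{t\in E_\theta}h(t)\di\theta.
\]
Fix $\theta$ for which the sum is at most $I_w(\eps;L)$. Let $S$ consist of $x_0$ and, for each $t\in E_\theta$, the centers of $h(t)$ balls of radius $r(t)$ covering $\partial B(t)$.

Let $R:=|x|\ge2L$ and $r:=r(R)$. If $R\le2r$, then $d(x,x_0)\le2\eps w(x)$. Otherwise, every $t\in[R-r,R]$ satisfies $t>R/2\ge L$ and $t>r\ge r(t)$. Thus $[R-r,R]\subseteq E$, and $\tau$ increases by at least $1$ on this interval. The interval therefore contains some $t\in E_\theta$. A minimizing geodesic from $x_0$ to $x$ meets $\partial B(t)$ at distance $R-t\le r$ from $x$. Hence some point of $S$ is within distance $r+r(t)\le2\eps w(x)$ of $x$.

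(b) Now put $r(t):=32\eps w(t)$. We may assume that $S':=\{s\in S\mid|s|\ge L/4\}$ is finite. Define
\[
m(t):=\#\big\{s\in S'\ \big|\ ||s|-t|\le\eps w(t)\big\}.
\]
Call $t\in\Delta_k$ \emph{good} if $[t-\eps2^{k+1},t+\eps2^{k+1}]\subseteq\Delta_k$, and let $G$ be the set of good points. Each $\Delta_k\setminus G$ has length at most $\eps2^{k+2}$. Therefore
\begin{equation}\label{eq:bad}
\cL^1([0,R]\setminus G)\le\sum_{2^k\le w(R)}\eps2^{k+2}\le8\eps w(R)=\frac{r(R)}4.
\end{equation}

Let $R>L$ with $r:=r(R)<R$, and let $t\in[R-r/2,R]$. Given $x\in\partial B(R)$, take $y$ with $|y|=t$ on a minimizing geodesic from $x_0$ to $x$. Choose $s\in S$ with $d(y,s)\le\eps w(t)\le r/32$. Then
\[
d(x,s)\le\frac r2+\frac r{32}<r,\qquad|s|\ge R-\frac r2-\frac r{32}>\frac L4.
\]
So $s$ is counted by $m(t)$, and $\cN(\partial B(R);r)\le m(t)$. By \eqref{eq:bad}, the good points of $[R-r/2,R]$ have measure at least $r/4$. Averaging over them gives
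\[
\frac{\cN(\partial B(R);r(R))}{r(R)}\le\frac4{r(R)^2}\int_{G\cap[R-r(R)/2,R]}m(t)\di t.
\]
We integrate in $R$ and exchange the integrals. If $t\in[R-r(R)/2,R]$, then $r(R)\ge\max\{r(t),2(R-t)\}$. Moreover,
\[
\int_t^\infty\frac{\mathrm dR}{\max\{r(t),2(R-t)\}^2}=\frac1{r(t)}.
\]
It follows that
\begin{equation}\label{eq:fubini}
I_w(32\eps;L)\le4\int_G\frac{m(t)}{r(t)}\di t.
\end{equation}

Finally, suppose that $s\in S'$ is counted by $m(t)$ for some $t\in G\cap\Delta_k$. Then $||s|-t|<\eps2^{k+1}$, so $|s|\in\Delta_k$. Thus $s$ determines $k$. The good $t$ for which $s$ is counted therefore lie in an interval of length $\eps2^{k+2}$, and they satisfy $r(t)\ge32\eps2^k$. Each $s\in S'$ contributes at most $1/8$ to the integral in \eqref{eq:fubini}. Hence $I_w(32\eps;L)\le\#S'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twosided}]
If $I_w(\eps)<N$, Proposition \ref{prop:key}(a) gives a $2\eps$-net of $X$ with fewer than $N+1$ points. Thus $\cV_{N,p}(w)\le(2\eps)^p$.

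If $I_w(\eps)\ge N$, take the $(\eps/32)$-net of Lemma \ref{lem:sep}. By Proposition \ref{prop:key}(b), it has at least $2N$ points. Apply Lemma \ref{lem:pack} to $2N$ of them, with $\delta=\eps/128$. This gives a finitely supported measure $\nu$ with
\begin{equation}\label{eq:witness}
\int w^p\di\nu=1,\qquad V_{N,p}(\nu)\ge\tfrac12(\eps/128)^p\ge(2^{-8}\eps)^p.
\end{equation}
These two statements prove the bounds in terms of $\eps_N$.

If $A(w)<\infty$, then $\eps_N\le(A(w)/N)^{1/d}$. This gives \eqref{eq:pierce} with the stated constant. Conversely, assume \eqref{eq:pierce} and let $\eps<1$. By \eqref{eq:witness}, every positive integer $N\le I_w(\eps)$ satisfies $N\le2^{8d}C^{d/p}\eps^{-d}$. Hence $\eps^dI_w(\eps)\le2^{8d}C^{d/p}+1$.
\end{proof}

We record a consequence of Proposition \ref{prop:key}(a) for later use:
\begin{equation}\label{eq:nets}
\text{if $A(w)<\infty$, then $X$ has an $\eps$-net with at most $1+2^dA(w)\eps^{-d}$ points.}
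\end{equation}

\subsection{Proof of the asymptotic formula}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (ii) and (iii) are equivalent by Theorem \ref{thm:twosided}. They imply (iv), since $A_\infty(w)\le A(w)$. The implication from (iv) to (ii) is proved in Step 2 of the next subsection.

That (ii) implies (i) is the usual truncation argument \cite{GL,Iac,AI}. Let $\int w^p\di\mu<\infty$ and $\mu_L:=\mu|_{\bar B(L)}$. Theorem \ref{thm:compact} and monotone convergence give
\[
Z(\mu)=\sup_LZ(\mu_L)\le\liminf_{N\to\infty}N^{p/d}V_{N,p}(\mu)\le C\int w^p\di\mu<\infty.
\]
For $\theta\in(0,1)$, apply \eqref{eq:subadd} with $\lfloor(1-\theta)N\rfloor$ points for $\mu_L$ and $\lfloor\theta N\rfloor$ points for $\mu-\mu_L$. This yields
\[
\limsup_{N\to\infty}N^{p/d}V_{N,p}(\mu)\le(1-\theta)^{-p/d}Z(\mu)+C\theta^{-p/d}\int_{|x|>L}w^p\di\mu.
\]
Letting $L\to\infty$ and then $\theta\to0$ proves \eqref{eq:zador}.

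Suppose now that (ii) fails. By Theorem \ref{thm:twosided}, the sequence $N^{1/d}\eps_N$ is unbounded. By \eqref{eq:witness}, there are $N_j\to\infty$ and finitely supported measures $\nu_j$ with
\[
\int w^p\di\nu_j=1,\qquad N_j^{p/d}V_{N_j,p}(\nu_j)\ge4^j.
\]
The measure $\mu:=\sum_{j\ge1}2^{-j}\nu_j$ is purely atomic and $\int w^p\di\mu=1$. It satisfies $N_j^{p/d}V_{N_j,p}(\mu)\ge2^j$, whereas $Z(\mu)=0$. So (i) fails.
\end{proof}

\subsection{Proof of the sharp constant}

\begin{proof}[Proof of Theorem \ref{thm:const}]
\emph{Step 1: the lower limit.} For $L>0$ set
\[
J_L:=\int_{\bar B(L)}w^{-d}\di\vol,\qquad\nu_1:=J_L^{-1}w^{-d-p}\vol|_{\bar B(L)}.
\]
Then $\int w^p\di\nu_1=1$ and $Z(\nu_1)=QJ_L^{p/d}$. Apply Theorem \ref{thm:compact} to $\nu_1$ and let $L\to\infty$. This proves \eqref{eq:liminf}.

\emph{Step 2: the upper bound.} We may assume $A_\infty(w)<\infty$. Fix $a>A_\infty(w)$, and choose $L>0$ such that $I_w(\eps;L)\le a\eps^{-d}$ for all small $\eps$. Let $b>Q^{d/p}J_{2L}$.

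For small $\tau>0$, Lemma \ref{lem:dither} gives a random set with at most $b\tau^{-d}$ points whose distance from each $x\in\bar B(2L)$ has $p$th moment at most $\tau^pw(x)^p$. Proposition \ref{prop:key}(a) gives a $\tau$-net of $\{|x|\ge2L\}$ with at most $1+2^da\tau^{-d}$ points. Their union $S$ satisfies
\[
\E\,V_p(\mu;S)\le\tau^p\int w^p\di\mu\qquad\text{for every }\mu.
\]
For large $N$, choose $\tau$ so that $N=1+(b+2^da)\tau^{-d}$. Then $\cV_{N,p}(w)\le\tau^p$, and hence
\[
\limsup_{N\to\infty}N\cV_{N,p}(w)^{d/p}\le b+2^da.
\]
This proves the upper bound in \eqref{eq:limsup}. The right-hand side is finite and $\cV_{N,p}(w)\le1$ for all $N$. So we have also shown that $A_\infty(w)<\infty$ implies \eqref{eq:pierce}, which completes the proof of Theorem \ref{thm:main}.

\emph{Step 3: the contribution from infinity.} By Step 1 we may assume $A_\infty(w)>0$. Fix $0<a<A_\infty(w)$, $L>0$ and $0<b<Q^{d/p}J_L$. We will combine $\nu_1$ with a measure supported far away.

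By Theorem \ref{thm:compact}, there is an integer $c_1$ such that $V_{m,p}(\nu_1)\ge(b/m)^{p/d}$ for all $m\ge c_1$. Increasing $c_1$, we may also find a set $T$ of $c_1$ points with $d(\cdot,T)\le1$ on $\bar B(L)$. For a finite set $S$, put
\[
N_1:=\#(S\cap\bar B(L+1))+c_1,\qquad N_2:=\#(S\setminus\bar B(L+1)).
\]
Replacing the points of $S$ outside $\bar B(L+1)$ by $T$ does not increase $d(\cdot,S)$ on $\bar B(L)$. Therefore
\begin{equation}\label{eq:near}
V_p(\nu_1;S)\ge(b/N_1)^{p/d}.
\end{equation}

There is a sequence $\eps\to0$ along which $I_w(\eps;4(L+3))\ge a\eps^{-d}$. For such $\eps$, put $\delta:=\eps/128$. Lemma \ref{lem:sep} and Proposition \ref{prop:key}(b) give at least $2a\eps^{-d}$ disjoint balls $B_{\delta w(s)}(s)$ with $|s|\ge L+3$. If one of them meets $\bar B(L+1)$, it contains the unit ball centered at the point where a minimizing geodesic from $x_0$ to $s$ meets $\partial B(L+2)$. By compactness of that sphere, this happens for at most $c_2$ of the balls, with $c_2$ an integer independent of $\eps$. Apply Lemma \ref{lem:pack} to $n:=\lfloor2a\eps^{-d}\rfloor-c_2$ of the other balls. We obtain a measure $\nu_2$ with $\int w^p\di\nu_2=1$ and
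\begin{equation}\label{eq:far}
V_p(\nu_2;S)\ge\delta^p(1-N_2/n).
\end{equation}

Set $\tau:=2^{-1/p}\delta\ge2^{-8}\eps$, $n_1:=b\tau^{-d}$ and $n_2:=n/2$. By convexity of $u\mapsto u^{-p/d}$, inequalities \eqref{eq:near} and \eqref{eq:far} imply
\[
V_p(\nu_1;S)\ge\tau^p\Big(1-\frac pd\,\frac{N_1-n_1}{n_1}\Big),\qquad V_p(\nu_2;S)\ge\tau^p\Big(1-\frac{N_2-n_2}{n_2}\Big).
\]
Let $\Theta:=\frac dpn_1+n_2$ and $\mu:=\Theta^{-1}(\frac dpn_1\nu_1+n_2\nu_2)$. Then $\int w^p\di\mu=1$, and
\[
V_p(\mu;S)\ge\tau^p\Big(1-\frac{N_1+N_2-n_1-n_2}\Theta\Big)\ge\tau^p
\]
whenever $\#S\le N:=\lfloor n_1+n_2\rfloor-c_1$. Along our sequence, $N\to\infty$ and
\[
N\cV_{N,p}(w)^{d/p}\ge N\tau^d\ge b+2^{-8d}a-o(1).
\]
Letting $a\uparrow A_\infty(w)$, $b\uparrow Q^{d/p}J_L$ and $L\to\infty$ proves the lower bound in \eqref{eq:limsup}.

The last assertion of the theorem follows from \eqref{eq:liminf}, \eqref{eq:limsup} and the finiteness established in Step 2.
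\end{proof}

\section{Estimates on the covering integral}\label{sec:est}

In this section $d\ge2$ is an integer. On a non-compact manifold all spheres are nonempty. For $L\ge1$ this gives $I_w(\eps;L)\ge\sigma_w(1/\eps)-\log L$, and hence
\begin{equation}\label{eq:ray}
A_\infty(w)\ge\ell(w).
\end{equation}
Together with Theorems \ref{thm:main} and \ref{thm:const}, this shows that $J(w)$ and $\ell(w)$ are finite for every admissible weight on a non-compact manifold.

\subsection{Bounds on covering growth}

\begin{proof}[Proof of Corollary \ref{cor:f}]
Taking $k=\lfloor f(R)/r\rfloor+1$ in the definition of covering growth, we find
\[
\cN(\partial B(R);r)\le\Big(1+\frac{f(R)}r\Big)^{d-1}\le2^{d-2}\Big(1+\frac{f(R)^{d-1}}{r^{d-1}}\Big).
\]
Put $g(R):=R/w(R)\le1$. For $L\ge1$,
\[
\eps^dI_w(\eps;L)\le2^{d-2}\int_L^\infty\frac{f^{d-1}}{w^d}\di R+2^{d-2}\eps^d\int_{\{R>1,\,g>\eps\}}\frac g\eps\,\frac{\mathrm dR}R.
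\]
The interval $(0,1]$ contributes at most $2^{d-2}(f(1)^{d-1}+1)$ to $\eps^dI_w(\eps)$. The set $\{R>1\mid g(R)>\delta\}$ has measure $\sigma_w(1/\delta)$ with respect to $\mathrm dR/R$. Under \eqref{eq:fcond}, Lemma \ref{lem:layer} with $s=1$ therefore gives
\[
A(w)<\infty,\qquad A_\infty(w)\le2^{d-2}\frac d{d-1}\,\ell(w).
\]
The first part follows from Theorems \ref{thm:twosided}, \ref{thm:main} and \ref{thm:const}.

For the converse, smooth the monotone function $f$ from below. This produces a smooth function $\psi>0$ on $(0,\infty)$ such that
\[
\psi(R)=R\ \text{near }0,\qquad\psi\le Cf,\qquad\int_1^\infty|f^{d-1}-\psi^{d-1}|\di R<\infty.
\]
The metric $\mathrm dR^2+\psi(R)^2g_{\mathbb S^{d-1}}$ on $\R^d$ is complete. Its sphere $\partial B(R)$ is a $\psi(R)$-Lipschitz image of $\mathbb S^{d-1}$, so it has $O(C'f)$ covering growth. On this manifold, $J(w)$ is a constant multiple of $\int_0^\infty\psi^{d-1}w^{-d}\di R$. The necessary conditions $J(w)<\infty$ and $\ell(w)<\infty$ thus give \eqref{eq:fcond}.
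\end{proof}

\subsection{General volumetric estimates}

All three cases of Theorem \ref{thm:volume} will follow from one estimate: there are $C>0$ and $s\in(0,d)$ such that
\begin{equation}\label{eq:star}
\cN(\bar B(R);r)\le C\left(\frac{\vol B(R)}{r^d}+\Big(\frac Rr\Big)^s\right)\qquad\text{for }R\ge1,\ 0<r\le R.
\end{equation}

For all large $k$, define $R_k:=\sup\{R\mid w(R)<2^{k+1}\}$. Then $R_k\le2^{k+1}$, $R_k\to\infty$ and $X_k\subseteq\bar B(R_k)$. Since $w<2^{k+1}$ on $B(R_k)$,
\begin{equation}\label{eq:dyadic}
\sum_k2^{-kd}\vol B(R_k)\le\int_M\sum_{2^{k+1}>w}2^{-kd}\di\vol\le2^{d+1}J(w).
\end{equation}

\begin{prop}\label{prop:star}
Suppose that $M$ satisfies \eqref{eq:star} and $J(w)<\infty$. Then $A_\infty(w)\le C'\ell(w)$, with $C'$ independent of $w$. In particular, the conclusions of Theorem \ref{thm:volume} hold on every non-compact manifold satisfying \eqref{eq:star}.
\end{prop}

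\begin{proof}
Fix $k_0$ with $R_{k_0}\ge1$, and put $a_k:=2^{-k}R_k\le2$ for $k\ge k_0$. We build an $\eps$-net of $M$ as follows. Take $x_0$ and a finite $\eps$-net of $\bar B(R_{k_0})$ contained in that ball. For each $k\ge k_0$ with $a_k>\eps$, add the centers of an optimal cover of $\bar B(R_k)$ by balls of radius $\eps2^k$. If $a_k\le\eps$, the point $x_0$ is already an $\eps$-net of $X_k$.

For $L>4R_{k_0}$, Proposition \ref{prop:key}(b) and \eqref{eq:star} give
\begin{equation}\label{eq:twosums}
\eps^dI_w(32\eps;L)\le C\sum_{k\ge k_0}2^{-kd}\vol B(R_k)+C\eps^d\sum_{a_k>\eps}\Big(\frac{a_k}\eps\Big)^s.
\end{equation}
By \eqref{eq:dyadic}, the first sum tends to $0$ as $k_0\to\infty$.

To estimate the second sum, let $\delta\le1$. If $a_k>\delta$ and $R\in(\delta2^{k-1},\delta2^k)$, then $R<R_k$, so $w(R)<2^{k+1}<4R/\delta$. These intervals are disjoint for different $k$, and each has measure $\log2$ with respect to $\mathrm dR/R$. All but at most $2+\log_2(1/\delta)$ of them lie in $(1,\infty)$. Hence
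\[
\#\{k\mid a_k>\delta\}\le\frac{\sigma_w(4/\delta)}{\log2}+2+\log_2\frac1\delta.
\]
By Lemma \ref{lem:layer} for the counting measure, the upper limit of the last term of \eqref{eq:twosums} as $\eps\to0$ is at most a constant times $\ell(w)$. Letting $k_0\to\infty$ proves the bound on $A_\infty(w)$.

The final assertion follows from this bound, \eqref{eq:ray}, and Theorems \ref{thm:main} and \ref{thm:const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}(b)]
Let $0<r\le R$, and take a maximal $r/2$-separated subset of $\bar B(R-r/4)$. The open balls of radius $r/4$ around its points are disjoint and contained in $B(R)$. The balls of radius $r$ with the same centers cover $\bar B(R)$. On any manifold we therefore have
\begin{equation}\label{eq:volpack}
\cN(\bar B(R);r)\le\frac{\vol B(R)}{\inf_x\vol B_{r/4}(x)}.
\end{equation}
Under (b), this gives \eqref{eq:star}.
\end{proof}

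\subsection{Lower bounded Ricci curvature}

Here the manifold may collapse at infinity, and then \eqref{eq:volpack} is too weak. We use the following dimension gap instead.

\begin{theorem}[{Cheeger and Colding \cite[Thm.~3.1]{CC}}]\label{thm:CC}
Let $(M_j,x_j)$ be complete $d$-dimensional manifolds with a common lower Ricci bound, converging to $(Y,y)$ in the pointed Gromov--Hausdorff sense. If $\vol B_1(x_j)\to0$, then $Y$ has Hausdorff dimension at most $d-1$.
\end{theorem}

We turn this into a covering estimate by iterating over scales, in the spirit of \cite{CN}.

\begin{lemma}\label{lem:collapse}
For $K\ge0$ there are $s\in(0,d)$ and $C>0$, depending only on $d$ and $K$, with the following property. If $\Ric\ge-K$, the set $A\subseteq M$ is bounded and $0<r\le1$, then
\[
\cN(A;r)\le C\big(\vol(A^1)\,r^{-d}+\cN(A;1)\,r^{-s}\big).
\]
Here $A^1$ is the open $1$-neighborhood of $A$.
\end{lemma}

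\begin{proof}
By the Bishop--Gromov theorem, there is $C_0=C_0(d,K)$ such that, for $0<r\le t\le2$,
\begin{equation}\label{eq:BG}
\vol B_t(x)\le C_0(t/r)^d\vol B_r(x),\qquad\cN(B_t(x);r)\le C_0(t/r)^d.
\end{equation}
We claim that there is an integer $j=j(d,K)\ge2$ such that, in every such manifold,
\[
\vol B_1(x)\le1/j\quad\Longrightarrow\quad\cN(B_1(x);1/j)\le j^d/2.
\]
Suppose not, and take a counterexample $(M_j,x_j)$ for each $j$. By Gromov's precompactness theorem, a subsequence converges to a proper space $(Y,y)$. Theorem \ref{thm:CC} gives $\mathcal H^d(Y)=0$. So the compact set $\bar B_1(y)$ is covered by finitely many open balls, of radii $t_i\le1$, with $C_0\sum_i(2t_i)^d<1/2$. For large $j$ in the subsequence, $B_1(x_j)$ is covered by balls of radii $2t_i$, and $1/j\le\min_it_i$. Now \eqref{eq:BG} gives $\cN(B_1(x_j);1/j)<j^d/2$, a contradiction.

Define $s\in(0,d)$ by $j^s=j^d/2$. Rescaling the claim, we obtain for all $t\le1$:
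\begin{equation}\label{eq:onestep}
\vol B_t(x)\le t^d/j\quad\Longrightarrow\quad\cN(B_t(x);t/j)\le j^s.
\end{equation}
Put $v:=(4^dC_0j)^{-1}$ and $T:=\{z\in A\mid\vol B_{r/2}(z)\le vr^d\}$. A maximal $r$-separated subset of $A\setminus T$ shows that
\[
\cN(A\setminus T;r)\le v^{-1}\vol(A^1)\,r^{-d}.
\]
If $r\le t\le1$ and $B_t(x)$ contains a point $z\in T$, then \eqref{eq:BG} gives
\[
\vol B_t(x)\le\vol B_{2t}(z)\le C_0(4t/r)^dvr^d=t^d/j.
\]
Thus \eqref{eq:onestep} applies to every ball of radius $t\in[r,1]$ that meets $T$. Let $i\ge0$ be the least integer with $j^{-i}\le r$. Start from an optimal cover of $A$ by unit balls and refine it $i$ times, keeping only the balls that meet $T$. We obtain
\[
\cN(T;r)\le j^{si}\cN(A;1)\le j^s\cN(A;1)\,r^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}(a)]
Apply Lemma \ref{lem:collapse}, with $K=0$, to the set $\bar B(R)$ in the metric rescaled by $1/R$. The Bishop--Gromov theorem gives $\vol B(2R)\le2^d\vol B(R)$ and $\cN(\bar B(R);R)\le C$. This yields \eqref{eq:star}.
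\end{proof}

Under a negative lower bound, the same lemma separates small scales from large ones. The covering integral in the next statement involves only balls of radius $\max\{1,\eps w(R)\}\ge1$.

\begin{prop}\label{prop:ricci}
Suppose that the Ricci curvature of $M$ is bounded below, and write $w_\eps:=\max\{w,1/\eps\}$. Then $w$ is admissible if and only if
\[
J(w)<\infty\qquad\text{and}\qquad\limsup_{\eps\to0}\eps^dI_{w_\eps}(\eps)<\infty.
\]
\end{prop}

\begin{proof}
If $w$ is admissible, then $J(w)<\infty$. By \eqref{eq:nets}, there is an $(\eps/32)$-net for $w$ with $O(\eps^{-d})$ points. It is also a net for $w_\eps$, so Proposition \ref{prop:key}(b) gives $I_{w_\eps}(\eps)=O(\eps^{-d})$.

Conversely, assume both conditions. For small $\eps$, Proposition \ref{prop:key}(a) gives a set $S_\eps$ of $O(\eps^{-d})$ points with
\[
d(x,S_\eps)\le2\max\{1,\eps w(x)\}\qquad\text{for all }x\in M.
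\]
This is a $2\eps$-net, for $w$, of every $X_k$ with $\eps2^k\ge1$. The choice $\eps=2^{-k-1}$ also gives $\cN(X_k;3)\le C2^{kd}$. By the Bishop--Gromov theorem, $\cN(X_k;1)\le C2^{kd}$.

The same theorem gives $\vol B(R+1)\le C\vol B(R)$ for $R\ge1$. Hence $\sum_k2^{-kd}\vol(X_k^1)<\infty$ by \eqref{eq:dyadic}. Lemma \ref{lem:collapse} now yields
\[
\sum_{\eps2^k<1}\cN(X_k;\eps2^k)\le C\eps^{-d}\Big(\sum_k2^{-kd}\vol(X_k^1)+\sum_{\eps2^k<1}(\eps2^k)^{d-s}\Big)=O(\eps^{-d}).
\]
Adding the centers of these covers to $S_\eps$, we obtain a $2\eps$-net of $M$ with $O(\eps^{-d})$ points. This proves \eqref{eq:pierce}, so $w$ is admissible.
\end{proof}

\subsection{Geometric group actions}

Let an infinite group $\Gamma$ act geometrically on $M$. By the \v Svarc--Milnor lemma \cite[Prop.~I.8.19]{BH}, $\Gamma$ is finitely generated and its orbit maps are quasi-isometries. Let $\beta(n)$ be the number of elements of word length at most $n$. Covering $M$ by translates of a compact set, one obtains $C\ge1$ such that
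\begin{equation}\label{eq:SM}
C^{-1}\beta(\lfloor r/C\rfloor)\le\vol B_r(x)\le C\beta(\lceil Cr\rceil)\qquad\text{for all }x\in M,\ r\ge C.
\end{equation}
By cocompactness, we also have $\vol B_r(x)\ge c(r_0)r^d$ for all $x$ and all $r\le r_0$, for any fixed $r_0$.

We use two results on the growth of groups. First, if $\beta(n)\le n^d$ for infinitely many $n$, then $\Gamma$ is virtually nilpotent. This is Gromov's theorem \cite{Gromov} in the form due to van den Dries and Wilkie \cite{vdDW}. Second, a finitely generated virtually nilpotent group satisfies $\beta(n)\asymp n^\alpha$ for an integer $\alpha$, called its degree \cite{Bass,Guiv}.

\begin{proof}[Proof of Theorem \ref{thm:volume}(c)]
By these two results, either $\beta(n)\ge cn^d$ for all $n$ and some $c>0$, or $\beta(n)\asymp n^\alpha$ with $1\le\alpha<d$. In the first case, \eqref{eq:SM} shows that hypothesis (b) holds. In the second case,
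\[
\vol B_r(x)\ge c\min\{r^d,r^\alpha\}\ \text{ for all }r>0,\qquad\vol B(R)\le CR^\alpha\ \text{ for }R\ge1.
\]
Then \eqref{eq:volpack} gives \eqref{eq:star} with $s=\alpha$.
\end{proof}

\begin{example}
Suppose that $\Gamma$ has polynomial growth of degree $\alpha\ge1$, so that $\vol B(R)\asymp R^\alpha$ for $R\ge1$. Let
\[
w(R)=(1+R)^a\log^b(e+R),\qquad a\ge1,\ b\ge0.
\]
Evaluating $J(w)$ and $\ell(w)$ gives the following.
\begin{itemize}
\item If $\alpha\ge d$, then $w$ is admissible if and only if $a>\alpha/d$, or $a=\alpha/d$ and $b>1/d$.
\item If $\alpha<d$, then $w$ is admissible if and only if $a>1$, or $a=1$ and $b\ge1/d$.
\end{itemize}
Taking $b=0$ gives the threshold $q>p\max\{1,\alpha/d\}$ stated in the introduction.

The condition $\int|x|^p\log^{p/d}(e+|x|)\di\mu<\infty$ is thus sufficient on the cylinder $\R\times\mathbb S^{d-1}$, but not on $\R^d$. The corresponding weight has $\ell(w)=1$. On the cylinder it is admissible but does not satisfy \eqref{eq:sharp}, so the second term in \eqref{eq:limsup} does occur.
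\end{example}

\subsection{Volume growth is not enough in general}

If $\vol B(R)\le C(1+R)^d$, then every weight $(1+R)^a$ with $a>1$ satisfies $J(w)<\infty$ and $\ell(w)=0$. The next statement therefore shows that Theorem \ref{thm:volume} does not extend to all manifolds.

\begin{prop}\label{prop:counter}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For every weight $w$, there is a complete metric on $\R^d$ with $\vol B(R)\le C(1+R)^d$ for which $w$ is not admissible.
\item[(b)] There is a complete metric on $\R^d$ with bounded curvature, positive injectivity radius and $\vol B(R)\le C(1+R)^d$, for which $(1+R)^a$ is not admissible when $1\le a<2-1/d$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $w$ is admissible, and that there are $n$ disjoint balls of radius $h$ with centers in $\bar B(R)$. Each of them contains a point of any $\eps$-net with $\eps=h/(2w(R))$. By \eqref{eq:nets},
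\begin{equation}\label{eq:obstruction}
n\le1+C_w\,(w(R)/h)^d.
\end{equation}
We violate this inequality by attaching long cylinders to $\R^d$. Let $\|\cdot\|$ be the Euclidean norm, and take $x_0=0$.

Given $z\in\R^d$ and $0<\eta\le1\le h$, multiply the Euclidean metric on $\{\|x-z\|\le\eta\}$ by $u^2$. Here $u\ge1$ is smooth and radial, equals $1$ near the boundary, and satisfies
\[
u(x)=\frac\eta{\|x-z\|}\qquad\text{for }\tfrac12\eta e^{-h/\eta}\le\|x-z\|\le\tfrac12\eta.
\]
This shell becomes a cylinder of radius $\eta$ and length $h$. On the inner ball and the outer shell, choose $u$ so that they become a fixed cap and a fixed collar, scaled by $\eta$. We call the result a \emph{finger}. Its volume is at most $C\eta^{d-1}h$, and its tip $z$ is at distance between $h$ and $Ch$ from its boundary.

For each large $j$, place $n_j$ disjoint fingers with parameters $\eta_j$ and $h_j\le2^j$ in the annulus $\{2^j<\|x\|<2^{j+1}\}$. The new metric dominates the Euclidean one. It is therefore complete, and $B(R)\subseteq\{\|x\|<R\}$. Following a Euclidean ray, and going around other fingers along their boundaries, shows that the tips of generation $j$ lie in $\bar B(C_12^j)$, with $C_1=C_1(d)$. The balls of radius $h_j$ around these tips are disjoint.

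For (a), take $h_j=1$ and $n_j\ge j\,w(C_12^j)^d$. Choose $\eta_j$ so small that the fingers of generation $j$ fit in the annulus and have total volume at most $2^{-j}$. The volume bound holds, and \eqref{eq:obstruction} fails for large $j$.

For (b), take $\eta_j=1$, $h_j=2^j$ and $n_j=2^{j(d-1)}$, and keep the fingers at distance at least $1$ from each other. The manifold is made of flat regions, unit cylinders, and copies of one cap and one collar, so it has bounded geometry. Generation $j$ has volume at most $C2^{jd}$, and it meets $B(R)$ only if $2^j<R$. This gives the volume bound. For $w=(1+R)^a$, inequality \eqref{eq:obstruction} forces $d-1\le(a-1)d$, that is, $a\ge2-1/d$.
\end{proof}

\appendix

\section{Auxiliary lemmas}\label{app}

\subsection{Randomly shifted quantizers}

A random translation makes the expected error of a periodic quantizer the same at every point. This is the dithering device of information theory \cite{Ziv}. We apply it in charts.

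\begin{lemma}\label{lem:dither}
Let $M$ be a $d$-dimensional Riemannian manifold, $w$ a weight, and $K=\bar B(L)$ with $L>0$. Let $b>Q^{d/p}\int_Kw^{-d}\di\vol$. For all sufficiently small $\tau>0$, there is a random set $S\subseteq M$ with $\#S\le b\tau^{-d}$ and
\[
\E\,d(x,S)^p\le\tau^pw(x)^p\qquad\text{for all }x\in K.
\]
\end{lemma}

\begin{proof}
Fix $\lambda>1$ with $\lambda^{3d+1}Q^{d/p}\int_Kw^{-d}\di\vol<b$. By the definition of $Q$, there are $m\in\N$ and a set $T$ of at most $m$ points such that
\[
\int_{[0,1]^d}d(y,T)^p\di y\le\lambda^pQm^{-p/d}.
\]
Projecting onto the cube, we may assume $T\subseteq[0,1]^d$. Let $U$ be uniformly distributed in $[0,1]^d$, and put $\Lambda_h:=h(T+\Z^d+U)$ for $h>0$. By periodicity, every $y\in\R^d$ satisfies
\begin{equation}\label{eq:shift}
d(y,\Lambda_h)\le h\sqrt d,\qquad\E\,d(y,\Lambda_h)^p\le(\lambda h)^pQm^{-p/d}.
\end{equation}

Geodesic spheres have zero volume. Indeed, the gradient of a distance function has norm one almost everywhere, but vanishes almost everywhere on each level set. Since $w$ is monotone in $|x|$, it is therefore continuous almost everywhere on $M$.

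Cover $K$ by finitely many small balls and make them disjoint. This partitions $K$ into nonempty Borel sets $D_i$ with boundaries of zero volume. Put $w_i:=\inf_{D_i}w$. If the balls are small enough, bounded convergence gives
\[
\sum_iw_i^{-d}\vol D_i\le\lambda\int_Kw^{-d}\di\vol.
\]
We may also assume that each $\bar D_i$ lies in the domain of a $\lambda$-bi-Lipschitz chart $\phi_i$. The compact set $C_i:=\phi_i(\bar D_i)$ then satisfies $\cL^d(C_i)\le\lambda^d\vol D_i$.

Set $h_i:=\lambda^{-2}Q^{-1/p}m^{1/d}w_i\tau$. For small $\tau$ we can define
\[
S_i:=\phi_i^{-1}\big(\{y\in\Lambda_{h_i}\mid d(y,C_i)\le h_i\sqrt d\}\big),\qquad S:=\bigcup_iS_i.
\]
For $x\in D_i$, the set $\phi_i(S_i)$ contains a point of $\Lambda_{h_i}$ nearest to $\phi_i(x)$. Hence \eqref{eq:shift} gives
\[
\E\,d(x,S)^p\le\lambda^{2p}h_i^pQm^{-p/d}=\tau^pw_i^p\le\tau^pw(x)^p.
\]
Counting the cubes $h_i(z+U+[0,1]^d)$, $z\in\Z^d$, that meet the closed $h_i\sqrt d$-neighborhood of $C_i$, we find
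\[
\#S_i\le mh_i^{-d}\,\cL^d\big(\{d(\cdot,C_i)\le2h_i\sqrt d\}\big)=\lambda^{2d}Q^{d/p}w_i^{-d}\tau^{-d}\big(\cL^d(C_i)+o(1)\big)
\]
as $\tau\to0$, uniformly in $U$. Summing over $i$ yields
\[
\tau^d\#S\le\lambda^{3d+1}Q^{d/p}\int_Kw^{-d}\di\vol+o(1).
\]
The right-hand side is less than $b$ for small $\tau$.
\end{proof}

\subsection{A weak-type estimate}

\begin{lemma}\label{lem:layer}
Let $g$ be a measurable function with values in $[0,2]$ on a measure space $(\Omega,\nu)$, and let $0<s<d$. Put $n(\delta):=\nu(\{g>\delta\})$, and suppose that $\ell_0:=\limsup_{\delta\to0}\delta^dn(\delta)$ is finite. Then
\[
H(\eps):=\eps^d\int_{\{g>\eps\}}(g/\eps)^s\di\nu
\]
is bounded on $(0,\infty)$, and $\limsup_{\eps\to0}H(\eps)\le\frac d{d-s}\ell_0$.
\end{lemma}

\begin{proof}
The function $n$ is nonincreasing and vanishes on $[2,\infty)$, so $\delta^dn(\delta)$ is bounded. The layer-cake formula gives
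\[
H(\eps)=\eps^dn(\eps)+s\int_1^\infty u^{s-d-1}(u\eps)^dn(u\eps)\di u.
\]
Hence $H$ is bounded. By the reverse Fatou lemma, $\limsup_{\eps\to0}H(\eps)\le(1+\frac s{d-s})\ell_0$.
\end{proof}

\end{document}
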